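\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}} \newcommand{\ee}{\end{equation}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Balanced loss-gain of any strength induces chaos in a periodic Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equal-mass periodic Toda lattice in which one particle is damped and its neighbour is amplified at the same rate. Earlier numerical work on three particles found chaos in certain ranges of this rate and suggested an integrable phase below a critical value. We prove that the lattice has a Smale horseshoe for every non-zero loss-gain strength and every number $N\geq3$ of particles. For three particles this remains true with an arbitrary velocity mediated coupling. The horseshoe occurs at large generalized total momentum, and also at zero momentum when the loss-gain is strong in the two cases studied in detail before. The lattice without velocity mediated coupling, so far regarded as non-Hamiltonian, is shown to be Hamiltonian for all $N$ and to possess an additional integral of degree $N$ in the velocities. Finally, we determine all real-analytic, translation invariant integrals of the three-particle system with non-zero loss-gain, which rules out the integrable phase.
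\end{abstract}

\section{Introduction}

A ring of identical particles with exponential nearest-neighbour forces is completely integrable\cite{toda,henon,flaschka}. This makes the Toda lattice a natural testing ground for the loss of integrability. Unequal masses lead to numerically observed chaos\cite{casati}. On the other hand, the open chain stays integrable when it is stretched by constant forces applied to its ends\cite{deift}.

Balanced loss-gain is a deformation of a different kind. Some degrees of freedom are damped and others amplified, so that phase-space volume is conserved\cite{review}. Such systems may have a Hamiltonian structure which is not apparent from their equations of motion\cite{review,bpd}. Roy and Ghosh\cite{rg} introduced a three-particle Toda lattice with loss-gain of strength $\Gamma_1$ and velocity mediated coupling of strength $\Gamma_2$. They found a conserved generalized momentum $\Pi$, and a Hamiltonian $H$ for $\Gamma_2=\Gamma_1/2$. They integrated orbits starting near the equilibrium, at $\Pi=0$, and examined two cases in detail. For $\Gamma_2=0$, which they classified as non-Hamiltonian, they reported chaos for non-zero $\Gamma_1$ outside the window $2\leq|\Gamma_1|<3/\sqrt2$. For $\Gamma_2=\Gamma_1/2$ they reported chaos for $|\Gamma_1|>3/2$. In a subsequent study of the quantum problem, the range $|\Gamma_1|<3/2$ was interpreted as an integrable phase whose third integral remained to be found\cite{gg}. To our knowledge, neither chaos nor non-integrability has been proved for any value of the parameters.

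In this article we prove both, and show that no threshold in $\Gamma_1$ is involved. We first consider $N\geq3$ particles without velocity mediated coupling. This system turns out to be Hamiltonian with respect to the quadratic Toda bracket, with $\Pi$ as the Hamiltonian, and it has a further integral $K$. We construct a horseshoe for this system, and for the Hamiltonian system of Ref.~\cite{rg}, at every $\Gamma_1\neq0$. The key point is that a rapid drift of the centre of mass converts weak loss-gain into a strong static force. If $|\Gamma_1|$ is large, the construction also works on the level $\Pi=0$.

For three particles we then allow arbitrary $\Gamma_2$. A horseshoe still exists, although no energy is conserved in general. A second analytic integral exists precisely on the two lines $\Gamma_2=0$ and $\Gamma_2=\Gamma_1/2$, and a third one never does.

The proofs are analytic and draw on several known ideas. The hard-core limit of the Toda lattice is classical\cite{toda,henon}, and has been used recently in Refs.~\cite{ors,kkt}. Regular billiard orbits are known to persist for steep potentials in Hamiltonian systems\cite{rrt,kloc}, and we prove the version needed for velocity dependent forces. Chaos of a falling particle between straight walls was observed in Ref.~\cite{lm}. Our orbits are obtained by the method of the anti-integrable limit\cite{aa,bt}, and their hyperbolicity is deduced from the invertibility of a linear operator, as in Ref.~\cite{amb}. The use of periodic orbits of a horseshoe to control a slowly varying energy appears in Ref.~\cite{gt}. The step from homoclinic orbits to non-integrability is Moser's\cite{moser}.

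The article is arranged as follows. Sec.~2 contains the $N$-particle model, its Hamiltonian structure and the first theorem on chaos, which is proved in Secs.~2.1--2.3. Sec.~3 deals with three particles, with chaos for generic coupling in Sec.~3.1 and the integrals of motion in Sec.~3.2. The scope of the results is discussed in Sec.~4.

\section{Periodic Toda Lattice: $N$ particles}

In the dimensionless variables of Ref.~\cite{rg}, the equations of motion are
\be
\ddot q_i+(G\dot q)_i=a_i-a_{i-1},\qquad a_i=e^{q_{i+1}-q_i},
\label{eom}
\ee
with indices modulo $N$ and
\[
G=\begin{pmatrix}\Gamma_1&\Gamma_2&-\Gamma_2\\ \Gamma_2&0&-\Gamma_2\\ \Gamma_2&-\Gamma_2&-\Gamma_1\end{pmatrix}\quad(N=3),\qquad
G=\mathrm{diag}(\Gamma_1,0,\dots,0,-\Gamma_1)\quad(N\geq4).
\]
We put $\Gamma_2=0$ for $N\geq4$, and assume $\Gamma_1\neq0$ throughout. Let $e_i$ denote the unit vectors, $\one=(1,\dots,1)^T$ and $\mu=\Gamma_1+2\Gamma_2$. Then $G\one=\Gamma_1(e_1-e_N)$ and $G^T\one=\mu(e_1-e_N)$. The second relation gives the integral
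\be
\Pi=\sum_i\dot q_i+\mu(q_1-q_N).
\ee
We work modulo uniform translations, on the space $\mathcal M\simeq\mathbb R^{2N-1}$ of velocities and relative positions. This section concerns two cases:
\[
\text{(i)}\ \ \Gamma_2=0,\ N\geq3;\qquad\qquad \text{(ii)}\ \ \Gamma_2=\Gamma_1/2,\ N=3.
\]
In case (ii) the Hamiltonian of Ref.~\cite{rg} is, up to its sign and a constant,
\be
H=\frac12\sum_i\dot q_i^2-\frac14\Big(\sum_i\dot q_i\Big)^2+\sum_ia_i .
\ee

Case (i) is Hamiltonian as well. Define $P_1=\dot q_1$, $P_N=\dot q_N$ and $P_i=\dot q_i+\Gamma_1$ for $1<i<N$. Eq.~(\ref{eom}) becomes
\be
\dot P_i=a_i-a_{i-1}-G_{ii}P_i,\qquad
\dot a_i=a_i(P_{i+1}-P_i)-(G_{ii}+G_{i+1,i+1})a_i .
\label{shifted}
\ee
The quadratic Poisson bracket of the Toda lattice\cite{adler,suris} has the non-vanishing entries
\be
\{P_i,P_{i+1}\}=a_i,\quad \{P_i,a_i\}=P_ia_i,\quad \{a_i,P_{i+1}\}=a_iP_{i+1},\quad \{a_i,a_{i+1}\}=a_ia_{i+1}.
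\ee
It restricts to $\mathcal M=\{\prod_i a_i=1\}$, because $\prod_i a_i$ is a Casimir function. The function $\sum_iP_i$ generates the terms of Eq.~(\ref{shifted}) without $G$, while $\Gamma_1\ln a_N$ generates the terms with $G$. Their sum equals $\Pi$ up to a constant. Hence the equations of motion are $\dot F=\{F,\Pi\}$.

Eq.~(\ref{shifted}) also yields a second integral,
\be
K=\sum_M(-1)^{|M|}\prod_{(i,i+1)\in M}a_i\prod_{j\ \text{not covered by}\ M}P_j ,
\ee
where $M$ runs over all sets of pairwise disjoint bonds of the ring, including the empty set. Indeed, $K$ is H\'enon's integral of highest degree\cite{henon} in the shifted variables, so the terms without $G$ do not change it. Every monomial of $K$ involves each site exactly once. The terms with $G$ therefore change it at the relative rate $-\mathrm{tr}\,G=0$. For three particles,
\be
K=(\dot q_2+\Gamma_1)\left(\dot q_1\dot q_3-e^{q_1-q_3}\right)-\dot q_1e^{q_3-q_2}-\dot q_3e^{q_2-q_1}.
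\ee

We call the flow \emph{chaotic} on an invariant manifold if it has there a hyperbolic periodic orbit with a transverse homoclinic orbit. By the Smale--Birkhoff theorem\cite{kh}, an iterate of a Poincar\'e map then has a compact hyperbolic set on which it is conjugate to the shift on two symbols. This horseshoe has positive topological entropy, a positive Lyapunov exponent and infinitely many periodic orbits. Chaos in this sense survives $C^1$-small changes of the Poincar\'e maps along the two orbits\cite{kh}.

\begin{theorem}
For each $N\geq3$ there is a constant $C_N$ with the following property. In cases (i) and (ii), fix $\Gamma_1\neq0$ and a value of $\Pi$ such that
\be
\Gamma_1\Pi\leq0,\qquad \Gamma_1^2+|\Gamma_1\Pi|\geq C_N .
\label{range}
\ee
Then the flow is chaotic on the joint level sets of $\Pi$ and $K$ in case (i), or of $\Pi$ and $H$ in case (ii), for an interval of values of the second integral.
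\end{theorem}

\noindent In particular, chaos occurs for every $\Gamma_1\neq0$, and it occurs at $\Pi=0$ when $\Gamma_1^2\geq C_N$.

The proof starts with a change of scale in a moving frame. For $\ell,L>0$ put
\be
\epsilon=\frac{\ell}{NL},\qquad c=e^{L/2},\qquad \delta=\frac1{\epsilon c},\qquad \gamma=\delta\Gamma_1,\qquad V=-\frac c\gamma,
\ee
and write $q_i=iL+Vt-z_i/\epsilon$ for $1\leq i\leq N$. A prime denotes the derivative with respect to $\tau=t/\delta$. Define
\[
v_i=z_i',\qquad r_i=z_{i+1}-z_i,\qquad z_{N+1}=z_1+\ell,\qquad b_i=e^{-r_i/\epsilon},\qquad r\equiv r_N .
\]
Then $a_i=c^2b_i$ and $\dot q_i=V(1+\gamma v_i)$, and Eq.~(\ref{eom}) is equivalent to
\be
v_i'=\epsilon^{-1}(b_{i-1}-b_i)-(e_1-e_N+\delta Gv)_i .
\label{scaled}
\ee
Since $\Pi=NV+\mu L-c(\sum_iv_i+\delta\mu r)$, we may impose the invariant constraint
\be
\sum_iv_i+\delta\mu r=0 .
\label{constraint}
\ee
It describes the level set of $\Pi$ determined by
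\be
-\Gamma_1\Pi+\Gamma_1\mu L=\ell e^L/L .
\label{level}
\ee

Let $\mathcal H=\frac12\sum_iv_i^2+\sum_ib_i+r$. In case (i) we have $a_i/V^2=\gamma^2b_i$ and $\Gamma_1/V=-\epsilon\gamma^2$. Expanding $K$ and $H$ with the help of Eq.~(\ref{constraint}), we obtain the normalized integrals
\be
\begin{aligned}
\text{(i)}\quad I&=\gamma^{-2}\left(1-K/V^N\right)=\mathcal H+(N-2)\epsilon+O(\gamma),\\
\text{(ii)}\quad I&=c^{-2}\left(H+\tfrac34V^2\right)=\mathcal H-\gamma^2r^2 .
\end{aligned}
\ee
In both cases $I$ is a polynomial in $v,b,r,\epsilon,\gamma$ which reduces to $\mathcal H$ at $\epsilon=\gamma=0$.

\subsection{Hard-core limit}

We now regard $\epsilon$ and $\delta G$ in Eq.~(\ref{scaled}) as independent parameters. The formal limit $\epsilon\to0$, $\delta G\to\hat G$ describes hard points on a ring of length $\ell$. They obey $v'=-e_1+e_N-\hat Gv$, and neighbours exchange velocities when $r_i=0$.

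A finite segment of such a motion is called \emph{regular} if it has finitely many collisions, none at its ends, and the following holds at each collision time. The colliding pairs are disjoint, each has non-zero relative velocity, and at most one of them contains particle $1$ or $N$.

\begin{lemma}
Fix $\ell$ and let $\epsilon\to0$, $\delta G\to\hat G$. Near the initial point of a regular segment of duration $\tau_1$, the time-$\tau_1$ map of Eq.~(\ref{scaled}) converges in $C^1$ to that of the hard-core system. For $N=3$ the same holds for the time integral of any polynomial in $v,b,\epsilon$, the limit being computed with $b=\epsilon=0$.
\end{lemma}

\begin{proof}
Where $r_i$ is bounded below by a positive constant, the force $b_i/\epsilon$ and its derivatives are exponentially small. It is therefore enough to treat a short interval around one collision time. A colliding pair satisfies $r_i''=2b_i/\epsilon+\phi_i$, where $\phi_i$ collects the other forces. Its midpoint does not feel $b_i$. Replace $(r_i,r_i')$ by $(s_i,\rho_i)$, where
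\[
r_i=2\epsilon\ln\frac{2\cosh(s_i/\epsilon)}{\rho_i},\qquad r_i'=\rho_i\tanh\frac{s_i}\epsilon .
\]
Thus $4b_i=\rho_i^2/\cosh^2(s_i/\epsilon)$ and $\rho_i^2=r_i'^2+4b_i$. Differentiation gives
\be
\rho_i'=\phi_i\tanh\frac{s_i}\epsilon,\qquad s_i'=\frac{\rho_i}2+\frac{\epsilon\phi_i}{\rho_i}.
\ee
On a short interval $\rho_i$ stays away from zero, so $s_i$ increases.

For a pair containing neither $1$ nor $N$, the force $\phi_i$ is exponentially small. Moreover, $(s_i,\rho_i)$ enter the remaining equations only through exponentially small terms. If there is a pair containing $1$ or $N$, we take its variable $s$ as the independent variable. Otherwise we keep $\tau$.

The right-hand sides and their first derivatives in the dependent variables are now bounded uniformly in $\epsilon$. They converge uniformly outside any neighbourhood of $s=0$. The limit is obtained by putting $r_i=2|s_i|$, $r_i'=\rho_i\,\mathrm{sgn}\,s_i$ and $b_i=0$, and is the hard-core motion. Gronwall's inequality, applied to the equations and to their variational equations, gives $C^1$ convergence. At the ends of the interval all $s_i$ are non-zero, so the changes of variables converge in $C^1$ there. For the last assertion, adjoin the integral as one more dependent variable.
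\end{proof}

\noindent In cases (i) and (ii) the matrix $\hat G$ is determined by $\gamma$. By the lemma, $I$ with $b=\epsilon=0$ is conserved along regular hard-core motions.

\subsection{Hard-core system: Homoclinic orbits}

The force $-e_1+e_N$ binds particles $N$ and $1$ into a dimer with gap $r$ and midpoint $X=(z_1+z_N-\ell)/2$. We relabel the other $m=N-2$ particles at their mutual collisions, so that they pass through each other, and number them $j=1,\dots,m$. Let $y_j$ be the position of such a particle relative to $X$, and let $w_j$ be its velocity plus $\delta\Gamma_2r$. Then
\[
r/2\leq y_j\leq\ell-r/2 .
\]
We call equality on the left or on the right a left or right \emph{hit}.

Between hits $w$ is constant. By Eq.~(\ref{constraint}), $X'$ is linear in $(w,r)$, and $r''$ equals $-2$ plus $\gamma$ times a linear function of $(w,r)$. Hence, for small $\gamma$, the gap bounces periodically off $r=0$. We use the section
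\[
\Sigma=\{r=\tfrac12,\ r'>0,\ I=E\},
\]
with $E$ near $1$ and $w$ small, on which $(y,w)$ are coordinates. An oscillation without a hit acts as $(y,w)\mapsto(y+B(w),w)$, where $B$ depends smoothly on $w,E,\gamma$ and does not depend on $\ell$. At $\gamma=0$,
\be
y'=Aw,\qquad \tfrac14r'^2+r=u^2\equiv E-\tfrac12w^TAw,\qquad B=2uAw,\qquad A=\mathrm{Id}+\tfrac12\one\one^T .
\label{flight}
\ee

Our orbits will follow a \emph{template}. This is a periodic sequence of labels $j_k$, sides $\chi_k\in\{0,1\}$, vectors $\bar Y_k,W_k\in\mathbb R^m$ and numbers $\theta_k>0$ with three properties.
\begin{enumerate}
\item[(a)] $\bar Y_{k+1}-\bar Y_k=\theta_kAW_k$, and $W_k-W_{k-1}$ is a multiple of $e_{j_k}$.
\item[(b)] $(\bar Y_k)_{j_k}=\chi_k$. The other components of $\bar Y_k$ are distinct and lie in $(0,1)$. No three components coincide at any point of the segment from $\bar Y_k$ to $\bar Y_{k+1}$.
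\item[(c)] Every label occurs among the $j_k$, and $(j_{k+1},\chi_{k+1})\neq(j_k,\chi_k)$.
\end{enumerate}
A template exists for every $m$. Take labels modulo $m$, put $R=(5m-2)/2$ and $\theta_k=1/R$, and let particle $j$ hit on the left at $k=2j$ and on the right at $k=2j+1$. Choose
\be
W_{2j}=2me_j-\one,\qquad W_{2j+1}=-\one,\qquad (\bar Y_{2j})_{j+i}=2i/R\quad(0\leq i<m).
\label{template}
\ee
Then $AW_{2j}=2me_j+(\frac m2-1)\one$ and $AW_{2j+1}=-(\frac m2+1)\one$. Consequently $(\bar Y_{2j+1})_j=1$ and $(\bar Y_{2j+1})_{j+i}=(2i+\frac m2-1)/R$ for $1\leq i<m$, and the next step gives the stated $\bar Y_{2j+2}$. On an even step one particle overtakes the others one at a time, and on an odd step all move together. Thus (a)--(c) hold.

\begin{lemma}
Given a template and a sufficiently small $\eta>0$, there are $\ell_0,\gamma_0,\alpha>0$ with the following property. For $\ell\geq\ell_0$, $|\gamma|\leq\gamma_0$ and $|E-1|\leq\alpha$, the hard-core system on $I=E$ has a hyperbolic periodic orbit, with $w$ close to $\eta W_k$ after the $k$-th hit. This orbit has a transverse homoclinic orbit. All collisions of both orbits are regular.
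\end{lemma}

\begin{proof}
\emph{Step 1: a single hit.} Put $\gamma=0$, $E=1$, $w^-=\eta W_{k-1}$, $w^+=\eta W_k$ and $j=j_k$. We treat a left hit, a right hit being its mirror image. Properties (a)--(c) give $(Aw^-)_j<0<(Aw^+)_j$, and hence $w_j^+>w_j^-$.

The hit turns $w^-$ into $w^+$ precisely when $X'+r'/2=w_j^+$ just before it. This fixes the phase of the dimer, with $r'=O(\eta)$ and $r=u^2-O(\eta^2)$ on both sides of the hit. The clearance $y_j-r/2$ has slope $w_j^--w_j^+<0$ just before the hit and the opposite slope just after it. Its second derivative is $1$ between collisions, so it is positive during the rest of this oscillation. In the earlier and later oscillations, $y_j$ exceeds its value at the hit by at least a constant times $\eta$. The gap exceeds its value at the hit by at most $O(\eta^2)$. For small $\eta$ there is therefore no repeated hit.

Increasing $y_j$ on $\Sigma$ delays the hit, and particle $1$ has acceleration $-1$. This gives
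\[
\partial w_j^+/\partial y_j=-1/(w_j^+-w_j^-)\neq0 .
\]
By the implicit function theorem, for nearby values of $w^-,w^+_j,E,\gamma$ the hit produces $w^+$ precisely when $y_j=\ell\chi_k+h_k(w^-,w^+)$ at the preceding crossing of $\Sigma$. Up to the next crossing, $y$ changes by a vector $f_k(w^-,w^+)$. The functions $h_k,f_k$ are smooth, also in $E$ and $\gamma$, and are independent of $\ell$.

\emph{Step 2: sequences of hits.} Let $\ell Y_k$ be the value of $y$ at the last crossing of $\Sigma$ before hit $k$, and let $w_k$ be the value of $w$ after this hit. Let $n_k=\ell\nu_k$ count the hit-free returns to $\Sigma$ between hits $k$ and $k+1$. The equations for an orbit are
\be
\begin{aligned}
Y_{k+1}-Y_k&=\nu_kB(w_k)+\ell^{-1}f_k(w_{k-1},w_k),\\
(Y_k)_{j_k}&=\chi_k+\ell^{-1}h_k(w_{k-1},w_k),\\
(w_k-w_{k-1})_i&=0\qquad(i\neq j_k).
\end{aligned}
\label{orbit}
\ee
At $\ell^{-1}=\gamma=0$ and $E=1$ they are solved by $Y_k=\bar Y_k$, $w_k=\eta W_k$ and $\nu_k=\bar\nu_k\equiv\theta_k/(2\eta u(w_k))$. The linearization in $(Y,w)$ sends a sequence $(\xi_k,\psi_k)$ to
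\[
\xi_{k+1}-\xi_k-S_k\psi_k,\qquad (\xi_k)_{j_k},\qquad (\psi_k-\psi_{k-1})_{i\neq j_k},
\]
where $S_k=\bar\nu_k\left[2uA-u^{-1}(Aw_k)(Aw_k)^T\right]$. These matrices are symmetric and positive definite for small $\eta$. We now fix $\eta$.

This linear operator has a bounded inverse on square-summable sequences. To see this, shift $\xi_k$ along $e_{j_k}$ to make the second equation homogeneous, and eliminate $\psi_k$ by the first. The third equation becomes the Euler--Lagrange equation, with a source, of the quadratic form
\[
\sum_k(\xi_{k+1}-\xi_k)^TS_k^{-1}(\xi_{k+1}-\xi_k)\qquad\text{on the subspace}\quad(\xi_k)_{j_k}=0 .
\]
By (c), each component of $\xi$ vanishes at least once in every period. The form is thus bounded below by a positive multiple of $\sum_k|\xi_k|^2$, and the Lax--Milgram lemma gives the inverse. The same argument applies to periodic sequences. The inverse stays uniformly bounded under uniformly small changes of the coefficients.

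Choose $n_k=\lfloor\ell\bar\nu_k\rfloor$. The implicit function theorem, with parameters $(\nu,\ell^{-1},\gamma,E)$, gives a periodic solution of Eq.~(\ref{orbit}) close to the template. Next increase the single integer $n_0$ by one. The periodic solution then leaves a non-zero residual of size $O(1/\ell)$ at one site. The second derivatives of Eq.~(\ref{orbit}) are bounded uniformly in $\ell$. For large $\ell$, the inverse function theorem therefore gives an exact solution which differs from the periodic one by a non-zero square-summable sequence of norm $O(1/\ell)$.

\emph{Step 3: absence of other hits.} During each flight, $y/\ell$ is within $O(1/\ell)$ of the segment from $Y_k$ to $Y_{k+1}$. By (b), a particle can approach a side of the dimer only near one of its prescribed hits. Step 1 and continuity give positive clearance in the oscillations adjacent to that hit. Each further oscillation adds $|B_j|>0$ to the clearance. Our solutions are therefore true motions.

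The differences $y_i-y_j$ are linear in time during a flight. By (b), the crossings among these particles are binary, have non-zero relative velocity and occur far from the hits. Hits occur at $r$ close to $1$, so they do not coincide with bounces of the dimer. Hence all collisions are regular. The second motion tends to the periodic one in both directions of time. It is a different orbit, since its sequence $n_k$ is not periodic.

\emph{Step 4: hyperbolicity and transversality.} The linearization of Eq.~(\ref{orbit}) is the variational equation of the successive section maps. Suppose the periodic orbit had a multiplier of modulus one. Truncating the corresponding Floquet solution to $n$ periods would give a sequence with norm of order $\sqrt n$ and bounded image. This contradicts invertibility, so the orbit is hyperbolic. A non-zero vector tangent to both invariant manifolds at a homoclinic point would give an exponentially decaying solution of the variational equation. Invertibility along the homoclinic orbit excludes this.
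\end{proof}

\subsection{Toda system: Proof of Theorem 1}

Apply Lemma 2 to the template (\ref{template}). Since $\gamma_0$ does not depend on $\ell$, we may fix $\ell\geq\max(\ell_0,N^2/\gamma_0^2)$. Consider the section maps between crossings of $\Sigma$ which immediately precede hits. No collision occurs at these crossings, the flow is transverse to $\Sigma$, and $\partial I/\partial r'\neq0$ there. By Lemma 1, the section maps of Eq.~(\ref{scaled}) on $I=E$ converge in $C^1$ to those of the hard-core system. Only finitely many of these maps are needed, namely those along the periodic orbit and along a finite part of the homoclinic orbit.

By persistence and compactness, there is $L_0\geq1$ such that Eq.~(\ref{scaled}) is chaotic on $I=E$ whenever $L\geq L_0$, $|\gamma|\leq\gamma_0$ and $|E-1|\leq\alpha$. Put $C_N=\ell e^{L_0}/L_0$, taking the larger of the two values if $N=3$.

Now assume Eq.~(\ref{range}). In both cases $\Gamma_1\mu\geq\Gamma_1^2$. The left side of Eq.~(\ref{level}) is thus at least as large as the right side at $L=L_0$, and it is smaller for large $L$. Hence Eq.~(\ref{level}) has a root $L\geq L_0$. At this root $\Gamma_1^2L\leq\ell e^L/L$, so that
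\[
\gamma^2=\frac{N^2\Gamma_1^2L^2}{\ell^2e^L}\leq\frac{N^2}\ell\leq\gamma_0^2 .
\]
The given values of $\Gamma_1$ and $\Pi$ therefore correspond to a chaotic system (\ref{scaled}). \qed

\section{Periodic Toda Lattice: Three particles}

We now take $N=3$ and arbitrary $\Gamma_2$, which is the full model of Ref.~\cite{rg}. Put $\sigma=\Gamma_1-2\Gamma_2$. Theorem 1 covers $\sigma\Gamma_2=0$.

\begin{theorem}
Let $N=3$ and $\Gamma_1\neq0$.
\begin{enumerate}
\item[(a)] If $\sigma\Gamma_2\neq0$, the flow is chaotic on every level set of $\Pi$ for which $-\Gamma_1\Pi$ is sufficiently large.
\item[(b)] Every real-analytic integral on $\mathcal M$ is functionally dependent on $\Pi$ and $K$ if $\Gamma_2=0$, on $\Pi$ and $H$ if $\Gamma_2=\Gamma_1/2$, and on $\Pi$ alone otherwise.
\end{enumerate}
\end{theorem}

\noindent In the canonical formulation of case (ii), $\Pi$ generates uniform translations. An integral in involution with $\Pi$ is therefore a function on $\mathcal M$. Thus the third integral sought in Refs.~\cite{rg,gg} does not exist in the analytic class, however small $\Gamma_1\neq0$ is.

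\subsection{Generic coupling: Chaos}

Fix $\Gamma_1,\Gamma_2$ with $\sigma\Gamma_2\neq0$, and let $L\to\infty$ at fixed $\ell$. Then $\epsilon,\delta\to0$, and $-\Gamma_1\Pi$ takes all large values by Eq.~(\ref{level}). The limit is the hard-core system with $\gamma=0$. At finite $L$ the energy drifts, and might carry orbits out of the range covered by Lemma 2. We compute the drift and find a periodic orbit on which it changes sign.

Let $J=v_1v_2v_3-v_1b_2-v_2b_3-v_3b_1$, which is unchanged by the Toda forces. We have $r'=v_1-v_3$ and $v^TGv=r'(\Gamma_1\sum_iv_i-\sigma v_2)$. Eqs.~(\ref{scaled}) and (\ref{constraint}) give
\begin{align*}
\mathcal H'&=-\delta v^TGv=\delta^2\Gamma_1\mu rr'+\delta\sigma v_2r',\\
J'&=v_2r'+b_2-b_1-\delta(Gv)\cdot\nabla_vJ,\\
\epsilon v_2'&=b_1-b_2-\epsilon\delta\Gamma_2r'.
\end{align*}
The drift of order $\delta$ is thus a total derivative. In this subsection we accordingly define
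\[
I=\mathcal H-\tfrac12\delta^2\Gamma_1\mu r^2-\delta\sigma(J+\epsilon v_2),
\]
which satisfies the exact identity
\be
I'=\delta^2\sigma\Theta,\qquad \Theta=(Gv)\cdot\nabla_vJ+\epsilon\Gamma_2r'.
\ee
In the hard-core limit $b=\epsilon=0$, $\sum_iv_i=0$ and $\frac12\sum_iv_i^2+r=E$, so that
\be
\Theta=\Gamma_2r'\left(v_1v_2+v_2v_3+v_1v_3-v_2^2\right)=-\Gamma_2r'\left(v_2^2+E-r\right).
\ee
Its integral around a periodic orbit is $-\Gamma_2D$, where $D=\oint v_2^2\,dr$.

Here $m=1$ and $A=3/2$. We apply Lemma 2 to the template of period four
\[
(W_1,W_2,W_3,W_4)=(1,-5,9,-6),\qquad (\bar Y_1,\bar Y_2,\bar Y_3,\bar Y_4)=(0,1,0,1),\qquad \theta_k=\frac2{3|W_k|}.
\]
At hit $k$ the three velocities are $w_{k-1}$, $w_k$ and $-w_{k-1}-w_k$. The gap is therefore $E-w_{k-1}^2-w_{k-1}w_k-w_k^2$. Between hits $v_2=w_k$. Writing $\omega_k=|w_k|$ and summing by parts, we find
\be
D=\sum_{k=1}^4\omega_{k-1}\omega_k(\omega_{k-1}^2-\omega_k^2)
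=(\omega_1-\omega_3)(\omega_2-\omega_4)\left[Q(\omega_1,\omega_3)-Q(\omega_2,\omega_4)\right],
\label{drift}
\ee
where $Q(x,y)=x^2+xy+y^2$.

We vary $E$ with the $n_k$ fixed. At $\ell^{-1}=0$, Eq.~(\ref{orbit}) reads $3\bar\nu_k\omega_k(E-\frac34\omega_k^2)^{1/2}=1$. At $E=1$ it gives $\omega_k=\eta|W_k|$ and
\[
\frac{d\omega_k}{dE}=-\frac{\omega_k}{2-3\omega_k^2}=-\frac12\omega_k-\frac34\omega_k^3+O(\eta^5).
\]
The square bracket in Eq.~(\ref{drift}) vanishes at $E=1$, because $Q(1,9)=Q(5,6)=91$. The polynomial $x^3\partial_xQ+y^3\partial_yQ$ equals $13862$ at $(1,9)$ and $5672$ at $(5,6)$. The derivative of the bracket is therefore
\[
-\tfrac34\,(13862-5672)\,\eta^4+O(\eta^6).
\]
So $D(E)$ has a simple zero at $E=1$ when $\eta$ is small. The periodic solution of Eq.~(\ref{orbit}) depends smoothly on $(\nu,\ell^{-1},E)$. We can thus fix a finite $\ell\geq\ell_0$ for which $D$ has a simple zero $E_*$ with $|E_*-1|<\alpha$.

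Return now to finite $L$. On the three-dimensional section $r=\frac12$, $r'>0$ we use the coordinates $\zeta=(y,w)$ and $E=I$. Near the periodic orbit, the map over four hits has the form
\be
(\zeta,E)\mapsto\big(\Phi_L(\zeta,E),\ E+\kappa D_L(\zeta,E)\big),\qquad \kappa=-\delta^2\sigma\Gamma_2\neq0,
\ee
where $D_L=-\Gamma_2^{-1}\int\Theta\,d\tau$. By Lemma 1, $\Phi_L$ and $D_L$ converge in $C^1$ as $L\to\infty$, while $\kappa\to0$. The limit map has an arc of fixed points $(\zeta_*(E),E)$, each a saddle in its plane $E=\mathrm{const}$. On this arc the limit of $D_L$ is $D(E)$.

We use the persistence theorem for normally hyperbolic manifolds\cite{fenichel,hps}. Under a $C^1$-small perturbation, such an arc persists as a $C^1$-close locally invariant arc. Its local stable and unstable manifolds, and their strong fibres, are $C^1$-close to the original ones. On the perturbed arc the dynamics is
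\[
E\mapsto E+\kappa\tilde D_L(E),\qquad \tilde D_L\to D\ \text{ in } C^1 .
\]
It has a fixed point near $E_*$ whose multiplier $1+\kappa\tilde D_L'$ is close to, but different from, one. This is a hyperbolic fixed point of the three-dimensional map.

Reversing time if necessary, we may assume that this multiplier is less than one. The fixed point then attracts a subarc around $E_*$ whose length is independent of $L$. Its stable manifold contains the two-dimensional local stable manifold of this subarc. That surface is $C^1$-close to the union of the local stable curves of the saddles $\zeta_*(E)$. The unstable curve of the fixed point is $C^1$-close, on compact pieces, to that of $\zeta_*(E_*)$. In the limit the curve and the surface meet transversally at a homoclinic point, by Lemma 2. By Lemma 1 they do so for all large $L$. This proves Theorem 2(a). \qed

\subsection{Integrals of motion}

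In each of the three cases we have found a Poincar\'e map with a hyperbolic fixed point and a transverse homoclinic point. After a reversal of time if necessary, the stable manifold has codimension one in the section.

Let $F$ be a real-analytic integral. By continuity, it is constant on the stable manifold. By the inclination lemma\cite{kh}, this manifold contains infinitely many disjoint sheets which converge in $C^1$ to its local part. A short straight segment transverse to the local part meets these sheets in infinitely many points. Being analytic, $F$ takes the same constant value on the whole segment. Such segments fill an open set, so $F$ is constant on any connected coordinate patch of the section around the fixed point\cite{moser}.

If $\sigma\Gamma_2\neq0$, it follows that $F$ is constant on each level set of $\Pi$ covered by part (a), since these sets are affine spaces. Thus $dF\wedge d\Pi$ vanishes on an open subset of $\mathcal M$, and by analyticity it vanishes everywhere.

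If $\Gamma_2=0$, then $d\Pi\wedge dK\neq0$ at the fixed point, because $\partial I/\partial r'\neq0$. The fixed point and its transverse homoclinic orbit persist under small changes of both $\Pi$ and $K$. Hence $F$ is constant on every joint level set within a neighbourhood of the fixed point. So $dF\wedge d\Pi\wedge dK$ vanishes on an open set, and therefore everywhere. The same argument with $H$ in place of $K$ applies to $\Gamma_2=\Gamma_1/2$. This proves Theorem 2(b). \qed

\section{Conclusions \& Discussions}

One pair of neighbouring sites with balanced loss-gain makes the equal-mass periodic Toda lattice chaotic. This holds for every non-zero strength and every $N\geq3$, and for three particles it holds with any velocity mediated coupling. Both three-particle systems examined in detail in Ref.~\cite{rg} are Hamiltonian. Each has exactly two independent analytic integrals on the reduced phase space, while all other members of the family with $\Gamma_1\neq0$ have only one. The critical values found in Ref.~\cite{rg} are the boundaries of linear stability of one equilibrium. The regular orbits seen near it are compatible with our results, but do not signal integrability of the lattice.

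Several questions remain open. The constant $C_N$ is not explicit, and we make no claim that the chaotic orbits have positive measure. For weak loss-gain our horseshoes lie at large $|\Pi|$. On the single level $\Pi=0$ we have proved chaos only for large $|\Gamma_1|$, in cases (i) and (ii). The line $\Gamma_1=0$, $\Gamma_2\neq0$, which has no loss-gain, is outside the reach of the method because a uniform drift then produces no force. It would also be interesting to decide whether $\Pi$ and $K$ exhaust the analytic integrals for $N\geq4$, and to quantize case (i) by means of the quadratic bracket.

\end{document}
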